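\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sd}{\mathsf d}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title{\bf Quantization and rigidity of surface growth with Gibbs stationary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the speeds of growth that are possible for a random interface with a Gibbs stationary state. For uniform domino tilings, the speed of every random cellular automaton is an integer multiple of one explicit function, plus an affine function. Up to normalization, domino shuffling is therefore the only nonlinear local growth law. For lozenge tilings there is none. If long jumps are allowed and a hydrodynamic limit holds, every deposition law that vanishes at the frozen tilings is a combination of the three Borodin--Ferrari laws. For general Lipschitz height functions in dimension $d\ge2$, local moves in continuous time give zero speed wherever the surface tension is strictly convex. For $d\geq 3$, every twice continuously differentiable speed is affine there. The proof identifies the speed with an infinitesimal bending of the graph of the surface tension.
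\end{abstract}

\tableofcontents

\section{Introduction and main results}

In this paper, we ask which laws of surface growth can have a Gibbs measure as a stationary state. On large scales, an interface above $\Z^d$ is described by its speed $v(\rho)$ at slope $\rho$. Its fluctuations are expected to resemble those of the Kardar--Parisi--Zhang equation
\begin{align}\label{KPZ}
\frac{\partial H}{\partial t}=\Delta H+\frac12\langle \nabla H,D^2v(\rho)\nabla H\rangle+\dot W.
\end{align}
The growth is thus nonlinear when $v$ is not affine. For $d=1$, the asymmetric exclusion process combines a nonlinear speed, local moves and a product stationary measure. We show that the situation for $d\ge2$ is rigid, and for tilings we list the possibilities.

\paragraph{\bf The anisotropic Kardar--Parisi--Zhang class.}
Wolf \cite{Wolf} predicted logarithmic fluctuations for (\ref{KPZ}) when $d=2$ and $D^2v$ is indefinite. The rigorous evidence from lattice models comes from a short list of processes with Gibbs stationary states. It includes the Borodin--Ferrari dynamics of lozenge tilings \cite{BF,T17}, domino shuffling \cite{ChT}, and the Whittaker driven particle system \cite{CT}. The linear SDEs derived from the last one converge to the additive stochastic heat equation \cite{BCT,Chen}. A related dynamics preserves the six-vertex model \cite{BB}. See \cite{TICM} for a survey, and \cite{CET} for the logarithmic superdiffusivity that a genuine nonlinearity produces in the continuum.

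This list has peculiar features. All of these models have $d=2$. Those in continuous time have moves of unbounded size. The only local one is domino shuffling, which runs in discrete time. Borodin and Bufetov \cite{BB} describe it as a challenge to find any driven interface with $d>1$ whose stationary states can be described. It is natural to ask whether these features reflect only the algebraic methods by which the models were found.

\paragraph{\bf Gibbs states and the speed of growth.}
The closest earlier work is that of Borodin and Toninelli \cite{BT}. They start from a smooth Hamilton--Jacobi equation in two dimensions, and assume that its flow preserves the Euler--Lagrange equation of a surface tension $\sigma$. For dimer models, they show that this amounts to harmonicity of $v$ in a natural complex structure. This leaves an infinite-dimensional space of candidates, and it does not say which of them come from Markov processes.

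\paragraph{\bf Main theorem.}
We consider Lipschitz height functions, an absolutely summable potential, and a dynamics with a finite speed of propagation. We assume only that \emph{one} Gibbs measure of non-extremal slope is stationary. Neither monotonicity nor integrability of the dynamics is assumed. Theorem~\ref{thm:main} gives the following conclusions.

First, for uniform lozenge or domino tilings,
\begin{align}\label{intro:formula}
v(\rho)=\sum_j v_j\,p_j(\rho).
\end{align}
Here $p_j(\rho)$ is the density of tiles of type $j$, and $v_j$ is the speed of the frozen tiling made of these tiles alone. For a cellular automaton, the $v_j$ are integers. It follows that the speed of lozenge tilings is affine. For dominoes, the nonlinear part of the speed is fixed by the single integer $v_1-v_2+v_3-v_4$, and it is proportional to that of domino shuffling.

Second, for any model with $d\ge2$, local moves in continuous time have zero speed wherever $\sigma$ is strictly convex. Third, for $d\ge3$, any $C^2$ speed is affine there. Theorem~\ref{thm:long} complements these results by classifying deposition laws with long jumps for lozenge tilings, assuming a hydrodynamic limit.

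The proof begins with the decrease of free energy along the dynamics, an idea that goes back to Holley \cite{Holley} and K\"unsch \cite{Kunsch}. The use of entropy to constrain macroscopic fluxes is in the spirit of T\'oth and Valk\'o \cite{TV}. Our gluing arguments are of the kind developed in \cite{CKP,Sheffield,LT}. The outcome is the system
\begin{align}\label{bend}
\partial_b^2\big(v\,\partial_a^2\sigma\big)+\partial_a^2\big(v\,\partial_b^2\sigma\big)-2\,\partial_a\partial_b\big(v\,\partial_a\partial_b\sigma\big)=0,\qquad a,b\in\R^d,
\end{align}
where $\partial_a$ is the derivative in direction $a$. These are Saint-Venant's conditions for $vD^2\sigma$. For smooth data, they say that $v$ is the vertical component of an infinitesimal isometric bending of the graph of $\sigma$. Our conclusions parallel the classical rigidity of convex caps \cite{Pog} and of hypersurfaces of dimension at least three, although we do not use these theorems.

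We do not prove Wolf's prediction on fluctuations. Also, the Whittaker driven particle system has unbounded moves, and it is not covered by Theorem~\ref{thm:main}.

\paragraph{\bf Organization of this paper.}
Section~\ref{sec:model} defines the models, and Section~\ref{sec:setup} states the results. Section~\ref{sec:free} proves the decrease of free energy at all slopes. Section~\ref{sec:eq} derives (\ref{bend}), and Section~\ref{sec:class} completes the classification. Frequent notations are collected in Section~\ref{sec:LON}.

\section{Gibbs states and growth processes}\label{sec:model}

Fix $d\geq2$ and $k\ge1$, and let $\V=\Z^d\times\{1,\dots,k\}$. We write $\sx=(x,i)$ for its elements and $h(x)$ for $h(x,1)$. A subset of $\Z^d$ is identified with the set of vertices above it. We equip $\V$ with a connected, locally finite, translation-invariant graph, and with translation-invariant integers $\mathsf c(\sx,\sy)$ on its oriented edges.

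A {\bf height function} is a map $h:\V\to\Z$ such that $h(\sy)-h(\sx)\le \mathsf c(\sx,\sy)$ on all oriented edges. If $\sd(\sx,\sy)$ is the least sum of $\mathsf c$ along a path from $\sx$ to $\sy$, then
\[
h(\sy)-h(\sx)\le \sd(\sx,\sy)\le C(1+|x-y|).
\]
Let $\Omega$ be the set of height functions modulo constants. It is a compact shift space over a finite alphabet, with coordinates
\[
\eta(x)=\big(h(x',i)-h(x):\ x'\in\{x,x+e_1,\dots,x+e_d\},\ i\le k\big).
\]
Translations are denoted by $\theta_x$, and \emph{invariant} means translation invariant. The slope of an invariant probability measure $\nu$ is the vector with coordinates $\nu(h(e_i)-h(0))$. We assume that the compact convex set $\cP$ of all slopes has nonempty interior. We call $\nu$ {\bf $\rho$-flat} if almost all its ergodic components have slope $\rho$.

A potential is an invariant family $(\Phi_A)$, indexed by finite sets $A\subset\Z^d$. Each $\Phi_A$ is a function of the height differences in $A$, and $\sum_{A\ni0}\|\Phi_A\|_\infty<\infty$. Set
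\[
H_\Lambda=\sum_{A\cap\Lambda\ne\varnothing}\Phi_A,\qquad e=\sum_{A\ni0}\frac{\Phi_A}{|A|}.
\]
A boundary condition $b$ is the restriction of a height function to the complement of a finite set $\Lambda$. Let $\gamma^b=e^{-H_\Lambda}/Z^b$ be the corresponding probability on its fillings. A measure on $\Omega$ is {\bf Gibbs} if these are its conditional laws. For $\Lambda_R=[-R,R]^d\cap\Z^d$, summability gives, uniformly on $\Omega$,
\begin{align}\label{energy}
H_{\Lambda_R}=\sum_{x\in\Lambda_R}e\circ\theta_x+o(R^d).
\end{align}

For a probability measure $\kappa$ on $\Omega$, let $S_A(\kappa)$ be the Shannon entropy of $\eta|_A$, and put
\[
F_A(\kappa)=\sum_{x\in A}\kappa(e\circ\theta_x)-S_A(\kappa),\qquad \av_A\kappa=\frac1{|A|}\sum_{x\in A}\theta_x\kappa.
\]
For invariant $\nu$, let $s(\nu)$ be the specific entropy. The {\bf free energy} is $\cF(\nu)=\nu(e)-s(\nu)$. The following facts are standard; see \cite[Chapter~15]{Georgii}.

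\begin{lem}\label{lem:standard}
{\rm (1)} The function $\cF$ is lower semicontinuous and equals its average over the ergodic components. Also, $S_A(\nu)\ge|A|s(\nu)$ for invariant $\nu$ and finite $A$.

{\rm (2)} If $\kappa$ is invariant under $L\Z^d$ and $\bar\kappa$ is its average over a period, then $\cF(\bar\kappa)=\lim_R F_{\Lambda_R}(\kappa)/|\Lambda_R|$.

{\rm (3)} If the sides of the boxes $B_n$ tend to infinity and $\av_{B_n}\kappa_n\to\nu$, then
\[
\liminf_n F_{B_n}(\kappa_n)/|B_n|\ge\cF(\nu).
\]
\end{lem}

For (3), one tiles $B_n$ by translates of a fixed cube, averages over the tilings, and uses subadditivity and concavity of entropy.

The {\bf surface tension} $\sigma(\rho)$ is the minimum of $\cF$ over invariant measures of slope $\rho$. The minimizers are the {\bf equilibrium measures}. The function $\sigma$ is bounded, convex and lower semicontinuous on $\cP$, and so continuous in its interior.

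Throughout, $\cU$ is an open convex subset of $\cP$ on which $\sigma$ is strictly convex. A supporting plane at $\rho\in\cU$ touches $\sigma$ only at $\rho$. Hence Jensen's inequality is strict for every nondegenerate law on $\cP$ with mean $\rho$. In particular, equilibrium measures of slope $\rho\in\cU$ are $\rho$-flat. For stochastically monotone models, $\cU$ can be the whole interior of $\cP$ \cite{Sheffield,LT}.

We now turn to the dynamics. Let $P$ be a Markov kernel on height functions, and let $(h_t)_{t\in\Z_+}$ be the associated chain. Set
\[
V_t(h)=\E_h[h_t(0)-h(0)].
\]
For a process in continuous time, $P$ is its kernel at time one.

\begin{ass}[\bf Growth process]\label{ass}
There is a constant $K$ such that the following hold.
\begin{enumerate}
\item[(1)] $P$ commutes with translations and with the addition of constants. It is Feller on $\Omega$, and $V_1$ is continuous.
\item[(2)] $\E_h|h_1(\sx)-h(\sx)|\le K$ for all $h$ and $\sx$.
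\item[(3)] $V_t(h)-V_t(h')=o(t)$, uniformly over pairs $h,h'$ with the same height differences within distance $Kt$ of the origin.
\item[(4)] There is an invariant ergodic Gibbs measure $\mu$, with slope in the interior of $\cP$, such that $\mu P=\mu$.
\end{enumerate}
\end{ass}

\begin{eg}[\bf Local processes]\label{eg:local}
Conditions (1)--(3) hold in the following two classes.

(a) In a {\bf cellular automaton}, $h_1(\sx)-h(\sx)$ is a bounded, translation-covariant function of $\eta(y)$ and $\omega_y$ for $|y-x|\le r$. The variables $\omega_y$ are i.i.d.\ and are resampled at each step. We call the automaton {\bf lazy} if there is a set of positive probability such that $h_1(x)=h(x)$ whenever all these $\omega_y$ belong to it.

(b) A process of {\bf local moves in continuous time} is given by finitely many maps on height functions and their translates. Each map reads the height differences and changes the heights only within distance $r$ of a site. It is applied at the times of its own Poisson clock. This class contains all finite-range jump rates. Condition (3) follows from the usual bound on chains of clock rings.
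\end{eg}

\begin{eg}[\bf Tilings]\label{eg:tilings}
Lozenge and domino tilings of the plane are described by height functions with $d=2$. We normalize them so that an elementary flip changes a height by one, and we take $\Phi=0$. For dominoes, $k=2$ and the translations are those that preserve the checkerboard coloring.

There are $n=3$ types of lozenges and $n=4$ types of dominoes. The set $\cP$ is a triangle or a parallelogram with vertices $\rho_1,\dots,\rho_n$ in cyclic order. A measure with tile densities $p_j$ has slope $\sum_jp_j\rho_j$. Thus the only invariant measure of slope $\rho_j$ is the point mass at the frozen tiling $h^j$ by tiles of type $j$.

We use the following results of \cite{CKP,KOS}. At an interior slope $\rho$, the equilibrium densities $p_j(\rho)>0$ are the unique solution of $\sum_jp_j=1$ and $\sum_jp_j\rho_j=\rho$, together with
\begin{align}\label{sines}
\sin\pi p_1\,\sin\pi p_3=\sin\pi p_2\,\sin\pi p_4
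\end{align}
in the case of dominoes. Moreover,
\begin{align}\label{sigma}
\sigma(\rho)=\frac1\pi\sum_{j=1}^n\int_0^{\pi p_j(\rho)}\log(2\sin t)\,dt,
\end{align}
and $\sigma$ is strictly convex in the interior of $\cP$. For tilings, $\cU$ always denotes this interior.

Two steps of domino shuffling form a cellular automaton that satisfies Assumption~\ref{ass}. Its speed $v_{\rm sh}$ is not affine \cite{ChT}.
\end{eg}

\section{Setup for the main theorem}\label{sec:setup}

Assumption~\ref{ass} concerns a single slope. The next proposition shows that it produces a speed at all slopes in $\cU$.

\begin{prop}\label{prop:speed}
Under Assumption~\ref{ass}, there is a continuous function $v$ on $\cU$ with the following properties. For each $\rho\in\cU$, some equilibrium measure $\mu_\rho$ of slope $\rho$ is stationary. Every equilibrium measure $\nu$ of slope $\rho$ satisfies $\nu(V_t)/t\to v(\rho)$. If the slope of $\mu$ lies in $\cU$, then $\mu$ is an equilibrium measure.
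\end{prop}

\begin{thm}[\bf Main theorem]\label{thm:main}
Let Assumption~\ref{ass} be in force.
\begin{enumerate}
\item[\rm (1)] For lozenge or domino tilings,
\[
v(\rho)=\sum_{j=1}^nv_j\,p_j(\rho),\qquad v_j=V_1(h^j).
\]
For a cellular automaton, the $v_j$ are integers. For lozenges, $v$ is affine. For dominoes, $v-\iota\,p_1$ is affine, where
\[
\iota=v_1-v_2+v_3-v_4.
\]
In particular, $v$ is a multiple of $v_{\rm sh}$ plus an affine function.
\item[\rm (2)] For local moves in continuous time, and for lazy cellular automata, $v=0$ on $\cU$.
\item[\rm (3)] Let $d\ge3$. Suppose that $v\in C^2(\cU)$, or that $\sigma$ is smooth on $\cU$ with positive definite Hessian. Then $v$ is affine on $\cU$.
\end{enumerate}
\end{thm}

By part (1), $\iota$ is an index for automata that preserve a Gibbs measure on domino tilings. It adds under composition, and it cannot change when the local transition probabilities vary continuously within this class.

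To allow moves of any size, we work on tori and assume a hydrodynamic limit to first order in time. For $\rho\in\cU$ with $L\rho\in\Z^2$, let $\Omega_{L,\rho}$ be the set of lozenge height functions such that $h(x+Lz)=h(x)+L\rho\cdot z$ for all $z\in\Z^2$.

\begin{thm}[\bf Long jumps]\label{thm:long}
Suppose that each $\Omega_{L,\rho}$ carries a Markov chain that commutes with the addition of constants and preserves the uniform measure modulo constants. Let $v$ be a continuous function on $\cU$ with the following property. Whenever $u(x)-\rho\cdot x$ is smooth and $\Z^2$-periodic, $\nabla u\in\cU$, and the possibly random initial conditions lie within $o(L)$ of $Lu(\cdot/L)$,
\begin{align}\label{hydro}
\limsup_{L\to\infty}\sup_x\Big|\frac{\E h_{\lfloor\tau L\rfloor}(x)}L-u\Big(\frac xL\Big)-\tau v\Big(\nabla u\Big(\frac xL\Big)\Big)\Big|=o(\tau),\qquad\tau\to0+.
\end{align}
Suppose also that $v\ge0$, and that $v\to0$ whenever one density tends to $1$ while the other two remain comparable. Then, with indices modulo $3$ and constants $c_j\ge0$,
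\[
v=\sum_{j=1}^3c_j\,\frac{\sin\pi p_{j-1}\,\sin\pi p_j}{\sin\pi p_{j+1}}.
\]
\end{thm}

Up to a factor $\pi$, the three fractions are the speeds of the Borodin--Ferrari dynamics in the three lattice directions \cite{BF,TICM}.

\medskip
\noindent{\bf Organization of the proof of Theorem~\ref{thm:main}.}
We first penalize $\mu$ outside a large box so that it takes any prescribed slope inside. The penalized measure is almost stationary, which gives the decrease of $\cF$ at every slope (Proposition~\ref{prop:mono}). Applying this to patchworks of equilibrium measures gives an inequality for macroscopic profiles (Proposition~\ref{prop:macro}). It implies Proposition~\ref{prop:speed} and the system (\ref{bend}). Parts (1) and (3) follow by solving this system. Part (2) follows by pinning a sparse set of sites. \hfill$\blacksquare$

\section{Decrease of the free energy}\label{sec:free}

\subsection{Gluing and patches}

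This subsection does not involve the dynamics.

\begin{lem}\label{lem:glue}
Let $u$ be Lipschitz on $\R^d$, with $\nabla u$ in a compact convex subset $\mathcal K$ of the interior of $\cP$. There is $C=C(\mathcal K)$ such that the following hold.

{\rm (1)} Some height function lies within $C$ of $u$.

{\rm (2)} Let $h_j$ be height functions with $|h_j-u|\le w$ on sets $A_j$ at mutual distances at least $C(w+1)$. Then
\begin{align}\label{ext}
h(\sy)=\min_j\min_{\sx\in A_j}\,[h_j(\sx)+\sd(\sx,\sy)]
\end{align}
is a height function that agrees with $h_j$ on $A_j$ for all $j$.
\end{lem}

\begin{proof}
Taking expectations under an invariant measure shows that $\sd(\sx,\sy)\ge\rho\cdot(y-x)-C$ for all $\rho\in\cP$. Since $\mathcal K$ is at positive distance from $\partial\cP$, there is $c>0$ such that
\begin{align}\label{slack}
\sd(\sx,\sy)\ge u(y)-u(x)+c|x-y|-C.
\end{align}
So the minimum in (\ref{ext}) is attained. It defines a height function by the triangle inequality. If $\sy\in A_i$, then (\ref{slack}) shows that every term with $j\ne i$ is at least $h_i(\sy)$. The terms with $j=i$ have minimum $h_i(\sy)$. This proves (2). For (1), take $\min_x[\lceil u(x)\rceil+\sd(x,\sy)]$.
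\end{proof}

\begin{lem}\label{lem:flat}
Let invariant measures $\nu_n$ converge to a $\rho$-flat measure $\nu$, and let $L_n\to\infty$. Then
\[
\nu_n\Big(\max_{|x|\le L_n}|h(x)-h(0)-\rho\cdot x|\Big)=o(L_n).
\]
\end{lem}

\begin{proof}
By the ergodic theorem, $(h(x+me_i)-h(x))/m$ converges $\nu$-a.s. The limit does not depend on $x$, by the Lipschitz bound, and so it equals the $i$th coordinate of $\rho$. Given $\eps>0$, we can therefore fix $m$ such that $\nu_n|h(me_i)-h(0)-m\rho\cdot e_i|\le\eps m$ for all $i$ and all large $n$. By invariance,
\[
\nu_n|h(x)-h(0)-\rho\cdot x|\le C\eps|x|+Cm.
\]
Apply this on a net of mesh $\delta L_n$, and use the Lipschitz bound between its points. Then let $n\to\infty$, $\eps\to0$ and $\delta\to0$ in this order.
\end{proof}

In the setting of Lemma~\ref{lem:flat}, fix a convex polytope $\Delta$ of positive volume. Choose $w_n\to\infty$ with $w_n=o(L_n)$, large enough for the following event to have $\nu_n$-probability tending to one: on $L_n\Delta$, the height function lies within $w_n$ of a plane of slope $\rho$.

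A {\bf patch} is a sample of $\nu_n$ conditioned on this event. Its {\bf core} consists of the sites of $L_n\Delta$ at distance at least $C'w_n$ from the complement, where $C'$ is large enough for Lemma~\ref{lem:glue} to apply. Let $A_n$ be the set of $x$ for which $\eta(x)$ is determined by the heights in the core.

The conditioning changes $\nu_n$ by $o(1)$ in total variation, and $|A_n|=|\Delta|L_n^d+o(L_n^d)$. Suppose that the height differences in the core have the same law under $\kappa$ as in the patch. Then Lemma~\ref{lem:standard} (1), the finiteness of the alphabet and the continuity of $e$ give
\begin{align}\label{patch}
\sum_{x\in L_n\Delta}\kappa(e\circ\theta_x)-S_{A_n}(\kappa)\le|\Delta|L_n^d\,\cF(\nu_n)+o(L_n^d).
\end{align}
Moreover, $\av_{L_n\Delta}\kappa\to\nu$.

\subsection{Changing the slope of the stationary state}

Fix $\rho\in\cU$, and let $b$ denote the configuration outside $\Lambda_R$. We say that $b$ is {\bf $w$-flat} if it lies within $w$ of a plane of slope $\rho$ on $\Lambda_{2R}\setminus\Lambda_R$. Write $\cH$ for relative entropy. If $\kappa^b$ is the conditional law of $\kappa$ given $b$, set
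\begin{align}\label{Gamma}
\Gamma_R(\kappa)=\int\cH(\kappa^b|\gamma^b)\,\kappa(db)=\int\big[\kappa^b(H_{\Lambda_R})-S(\kappa^b)+\log Z^b\big]\kappa(db),
\end{align}
where $S$ is Shannon entropy. Each of the three terms in the bracket is $O(R^d)$, uniformly in $b$.

\begin{lem}\label{lem:Z}
Let $w_R=o(R)$.

{\rm (1)} Let $\nu$ be $\rho$-flat. For $w_R$-flat $b$, there are laws $\kappa^b$ on the fillings of $b$ such that, uniformly in $b$,
\[
\av_{\Lambda_R}\kappa^b\to\nu,\qquad \cH(\kappa^b|\gamma^b)\le|\Lambda_R|\big(\cF(\nu)-\sigma(\rho)+o(1)\big).
\]

{\rm (2)} Suppose that $b$ is $w_R$-flat with $\kappa_R$-probability tending to one, and that $\av_{\Lambda_R}\kappa_R\to\nu$ along a subsequence. Then $\nu$ has slope $\rho$ and, along this subsequence,
\[
\liminf\Gamma_R(\kappa_R)/|\Lambda_R|\ge\cF(\nu)-\sigma(\rho).
\]
\end{lem}

\begin{proof}
Place a patch of $\nu$ in $\Lambda_R$, and glue its core to $b$ on $\Lambda_{2R}\setminus\Lambda_R$ by Lemma~\ref{lem:glue}. Since edges have bounded length, the result is a filling of $b$. By (\ref{energy}) and (\ref{patch}), its law $\kappa^b$ satisfies
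\begin{align}\label{trial}
-\log Z^b\le\kappa^b(H_{\Lambda_R})-S(\kappa^b)\le|\Lambda_R|\cF(\nu)+o(R^d).
\end{align}
Taking for $\nu$ an equilibrium measure gives $\log Z^b\ge-|\Lambda_R|\sigma(\rho)-o(R^d)$.

Conversely, a filling of $b$ is determined by $\eta|_{\Lambda_R}$. Hence $\log Z^b=-F_{\Lambda_R}(\gamma^b)+o(R^d)$. For any sequence of $w_R$-flat boundary conditions, summing increments along lines shows that the limit points of $\av_{\Lambda_R}\gamma^b$ have slope $\rho$. Lemma~\ref{lem:standard} (3) then gives the matching upper bound. Thus
\begin{align}\label{logZ}
\log Z^b=-|\Lambda_R|\sigma(\rho)+o(R^d)
\end{align}
uniformly over $w_R$-flat $b$. Now (1) follows from (\ref{trial}).

In (2), the slope of $\nu$ is identified in the same way. Since conditioning reduces entropy, (\ref{energy}), (\ref{Gamma}) and (\ref{logZ}) give
\[
\Gamma_R(\kappa_R)\ge F_{\Lambda_R}(\kappa_R)-|\Lambda_R|\sigma(\rho)-o(R^d).
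\]
We conclude by Lemma~\ref{lem:standard} (3).
\end{proof}

If $\mu$ has slope $\rho$, then part (2) applies to $\kappa_R=\mu$ by Lemma~\ref{lem:flat}. As $\Gamma_R(\mu)=0$, the measure $\mu$ is an equilibrium measure. This is the last claim of Proposition~\ref{prop:speed}.

For general $\rho\in\cU$, we define
\[
D_R(h)=\min_{c\in\R}\sum_{x\in\Lambda_{2R}\setminus\Lambda_R}|h(x)-\rho\cdot x-c|,\qquad \mu_R=\frac{e^{-D_R/\sqrt R}}{\mathcal Z_R}\,\mu,
\]
where $\mathcal Z_R$ is the normalizing constant. The penalty depends only on $b$. Hence
\begin{align}\label{chain}
\cH(\kappa|\mu_R)\ge\Gamma_R(\kappa),
\end{align}
with equality if $b$ has the same law under $\kappa$ and $\mu_R$. We also have
\begin{align}\label{split}
\cH(\kappa|\mu_R)=\cH(\kappa|\mu)+R^{-1/2}\kappa(D_R)+\log\mathcal Z_R.
\end{align}

\begin{lem}\label{lem:muR}
{\rm (1)} If $\nu$ is $\rho$-flat, there are measures $\kappa_R$ with $\av_{\Lambda_R}\kappa_R\to\nu$ and
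\[
\cH(\kappa_R|\mu_R)\le|\Lambda_R|\big(\cF(\nu)-\sigma(\rho)+o(1)\big).
\]

{\rm (2)} If $\cH(\kappa_R|\mu_R)=O(R^d)$ and $\av_{\Lambda_R}\kappa_R\to\nu$ along a subsequence, then $\nu$ has slope $\rho$ and, along this subsequence,
\[
\liminf\cH(\kappa_R|\mu_R)/|\Lambda_R|\ge\cF(\nu)-\sigma(\rho).
\]
\end{lem}

\begin{proof}
We first show that $\mathcal Z_R\ge e^{-CR^d}$. Let $\rho_0$ be the slope of $\mu$, and let $M$ be a large constant. By Lemma~\ref{lem:flat}, with $\mu$-probability tending to one, $h$ lies within $R$ of $h(0)+\rho_0\cdot x$ on $\Lambda_{2MR}$. On $\Lambda_{2R}$, this plane is within $CR$ of $h(0)+\rho\cdot x$, where $C$ does not depend on $M$. By Lemma~\ref{lem:glue}, the configuration outside $\Lambda_{MR}$ then has a filling that is within a bounded distance of a plane of slope $\rho$ on $\Lambda_{2R}$. This filling has $D_R=O(R^d)$. Its conditional probability is at least $e^{-CR^d}$, by the Gibbs property. The bound on $\mathcal Z_R$ follows.

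If $\cH(\kappa_R|\mu_R)=O(R^d)$, then (\ref{split}) now gives $\kappa_R(D_R)=O(R^{d+1/2})$. So $D_R\le R^{d+3/4}$ with probability tending to one. By the Lipschitz bound, a large deviation $w$ at one site contributes at least $c\min(w,R)^{d+1}$ to $D_R$. Hence $b$ is $w_R$-flat with probability tending to one, for $w_R=CR^{1-1/(4d+4)}$.

Part (2) follows from (\ref{chain}) and Lemma~\ref{lem:Z} (2). For (1), sample $b$ from $\mu_R$. Fill it using Lemma~\ref{lem:Z} (1) if it is $w_R$-flat, and using $\gamma^b$ otherwise. The first case has probability tending to one, and equality holds in (\ref{chain}).
\end{proof}

\begin{prop}\label{prop:mono}
Let $\rho\in\cU$, and let $\nu$ be $\rho$-flat. For every $t\in\Z_+$, the measure $\nu P^t$ has slope $\rho$, and $\cF(\nu P^t)\le\cF(\nu)$.
\end{prop}

\begin{proof}
Take $\kappa_R$ from Lemma~\ref{lem:muR} (1). Since $\mu$ is stationary, $\cH(\kappa_RP^t|\mu)\le\cH(\kappa_R|\mu)$. By Assumption~\ref{ass} (2), the mean of $D_R$ changes by at most $CtR^d$ in $t$ steps. So (\ref{split}) gives
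\[
\cH(\kappa_RP^t|\mu_R)\le\cH(\kappa_R|\mu_R)+CtR^{d-1/2}.
\]
By the Feller property, $\av_{\Lambda_R}(\kappa_RP^t)\to\nu P^t$. Now apply Lemma~\ref{lem:muR} (2).
\end{proof}

\subsection{Macroscopic profiles}

For a Lipschitz function $w$ with periodic gradient in $\cP$, set
\[
I(w)=\int_{[0,1]^d}\sigma(\nabla w)\,dx.
\]
Let convex polytopes $\Delta_1,\dots,\Delta_m$ partition $[0,1]^d$. We call their integer translates cells. Let $u$ be continuous, and affine with slope $\rho^{(j)}\in\cU$ on each translate of $\Delta_j$. Then $u(x)-\rho\cdot x$ is periodic, where $\rho=\sum_j|\Delta_j|\rho^{(j)}\in\cU$.

\begin{prop}\label{prop:macro}
Let $t_n\to\infty$. Let $\nu_{j,n}$ be equilibrium measures whose slopes tend to $\rho^{(j)}$, and suppose that $\nu_{j,n}(V_{t_n})/t_n\to a_j$. For every $\tau>0$, there is a Lipschitz function $w$ such that:
\begin{enumerate}
\item[\rm (1)] $w-u$ is periodic and $|w-u|\le K\tau$;
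\item[\rm (2)] $w-u=\tau a_j$ at the points of $\Delta_j$ at distance more than $K\tau$ from $\partial\Delta_j$;
\item[\rm (3)] $I(w)\le I(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
We pass to subsequences freely. By continuity of $\sigma$ and semicontinuity of $\cF$, we may assume that $\nu_{j,n}$ converges to an equilibrium measure of slope $\rho^{(j)}$. This limit is flat.

\medskip\noindent{\bf Step 1.}
Put $L_n=\lceil t_n/\tau\rceil$ and $u_n=L_nu(\cdot/L_n)$. In each cell $L_n(\Delta_j+z)$, place an independent patch of $\nu_{j,n}$. Choose one marked site $x_*$ in each core, periodically. Set the height of the patch at $x_*$ equal to $\lfloor u_n(x_*)+U\rfloor$, where $U$ is a single independent uniform variable on $[0,1)$. Glue the cores by (\ref{ext}).

The resulting height function $h_0$ lies within $o(L_n)$ of $u_n$ everywhere. A translation by $L_nz$ only rotates $U$ modulo one, up to an additive constant in the heights. So the law $\kappa_n$ of $h_0$ on $\Omega$ is invariant under $L_n\Z^d$. Its average $\bar\kappa_n$ is $\rho$-flat. By independence of the patches, (\ref{patch}) and Lemma~\ref{lem:standard} (2),
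\begin{align}\label{upper}
\cF(\bar\kappa_n)\le I(u)+o(1).
\end{align}

\medskip\noindent{\bf Step 2.}
Run the chain from $h_0$. By the Lipschitz bound, $L_n^{-1}\E h_{t_n}(\lfloor L_n\cdot\rfloor)$ converges locally uniformly to a Lipschitz function $w$, along a subsequence. We have
\[
\E[h_{t_n}(x)-h_0(x)]=\kappa_n(V_{t_n}\circ\theta_x).
\]
This is periodic in $x$ and bounded by $Kt_n$, which proves (1).

If $y$ is as in (2), the ball of radius $Kt_n$ about $L_ny$ lies in a core for large $n$. The law of the patch is within $o(1)$ of $\nu_{j,n}$ in total variation. By Assumption~\ref{ass} (3), the last display at $x=\lfloor L_ny\rfloor$ equals $\nu_{j,n}(V_{t_n})+o(t_n)$. This proves (2).

\medskip\noindent{\bf Step 3.}
Divide $[0,1)^d$ into finitely many equal half-open cubes $Q$. Subadditivity of entropy gives
\[
\cF(\bar\kappa_nP^{t_n})\ge L_n^{-d}\sum_QF_{L_nQ}(\kappa_nP^{t_n}).
\]
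The limit points of $\av_{L_nQ}(\kappa_nP^{t_n})$ have slope $|Q|^{-1}\int_Q\nabla w$. By Lemma~\ref{lem:standard} (3), the lower limit of the right-hand side is at least
\[
\sum_Q|Q|\,\sigma\Big(|Q|^{-1}\int_Q\nabla w\Big).
\]
Refine the partition, and use Lebesgue differentiation, semicontinuity of $\sigma$ and Fatou's lemma. We obtain
\[
\liminf_n\cF(\bar\kappa_nP^{t_n})\ge I(w).
\]
Proposition~\ref{prop:mono}, applied for each $n$, and (\ref{upper}) now prove (3).
\end{proof}

\section{The equation for the speed}\label{sec:eq}

\begin{proof}[Proof of Proposition~\ref{prop:speed}]
For $\rho\in\cU$, the equilibrium measures of slope $\rho$ form a nonempty compact convex set. By Proposition~\ref{prop:mono}, $P$ maps this set into itself. A limit of Ces\`aro averages gives a fixed point $\mu_\rho$. Define $v(\rho)=\mu_\rho(V_1)$, so that $\mu_\rho(V_t)=tv(\rho)$.

Let $\nu_n$ be equilibrium measures with slopes tending to $\rho$, and let $t_n\to\infty$. We claim that $\nu_n(V_{t_n})/t_n\to v(\rho)$. Otherwise, a subsequence has a limit $a\ne v(\rho)$. Apply Proposition~\ref{prop:macro} to $u(x)=\rho\cdot x$, with the unit cube cut into two halves. Use $\nu_n$ in one half and $\mu_\rho$ in the other. For small $\tau$, the periodic function $w-u$ takes both values $\tau a$ and $\tau v(\rho)$. So $\nabla w$ is not constant, and its mean is $\rho$. Jensen's inequality gives $I(w)>\sigma(\rho)=I(u)$, a contradiction.

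For a constant sequence $\nu_n$, the claim gives the asserted limit. For $\nu_n=\mu_{\rho'_n}$ with $\rho'_n\to\rho$, it gives the continuity of $v$.
\end{proof}

Since $\sigma$ is convex, $D^2\sigma$ is a locally finite matrix-valued measure on $\cU$. Its product with the continuous function $v$ is therefore well defined.

\begin{prop}\label{prop:bend}
The system (\ref{bend}) holds on $\cU$ in the sense of distributions.
\end{prop}

\begin{proof}
Fix a nonnegative $\chi\in C_c^\infty(\cU)$. For small $y\in\R^d$, define the smooth matrix-valued function
\[
M(y)=\int\chi(q-y)\,v(q)\,D^2\sigma(dq).
\]
Let $\psi$ be smooth and $\Z^d$-periodic, with small gradient. Write $A:B=\sum_{i,j}A_{ij}B_{ij}$. Integrals in $x$ are over $[0,1]^d$. We first prove that
\begin{align}\label{key}
\int M(\nabla\psi):D^2\psi\,dx\ge0.
\end{align}

\medskip\noindent{\bf Step 1.}
For $\eps^{-1}\in\mathbb N$, let $\psi_\eps$ interpolate $\psi$ on the standard triangulation of mesh $\eps$. Then $|\nabla\psi_\eps-\nabla\psi|\le C\eps$. For $\rho$ in the support of $\chi$, apply Proposition~\ref{prop:macro} with
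\[
u(x)=\rho\cdot x+\psi_\eps(x),\qquad\tau=\eps^{3/2},\qquad\nu_{j,n}=\mu_{\rho^{(j)}}.
\]
We obtain $w-u=\tau v(\nabla u)$ outside a set $N_\eps$ of volume $O(\eps^{1/2})$. This set does not depend on $\rho$.

At a point $z$ where $\sigma$ is differentiable, put
\[
\beta(q,z)=\sigma(q)-\sigma(z)-\nabla\sigma(z)\cdot(q-z)\ge0.
\]
Convexity gives
\[
\sigma(\nabla w)-\sigma(\nabla u)\ge\nabla\sigma(z)\cdot\nabla(w-u)-\beta(\nabla u,z).
\]
Let $\varrho_\eps$ be a standard mollifier at scale $\eps$, and let $\sigma_\eps=\sigma*\varrho_\eps$. Take $z=\rho+\nabla\psi(x)-y$, and integrate against $\varrho_\eps(y)\,dy\,dx$. Since $I(w)\le I(u)$, integration by parts yields
\begin{align}\label{oneside}
\int G_\eps(\rho,x)(w-u)\,dx\ge-r_\eps(\rho),
\end{align}
where
\begin{align*}
G_\eps(\rho,x)&=D^2\sigma_\eps(\rho+\nabla\psi(x)):D^2\psi(x),\\
r_\eps(\rho)&=\iint\beta\big(\rho+\nabla\psi_\eps(x),\rho+\nabla\psi(x)-y\big)\varrho_\eps(y)\,dy\,dx.
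\end{align*}

\medskip\noindent{\bf Step 2.}
We now average over $\rho$, which compensates for the possible irregularity of $\sigma$. As $D^2\sigma$ is locally finite,
\begin{align}\label{Gbound}
\sup_{\eps,x}\int\chi(\rho)|G_\eps(\rho,x)|\,d\rho<\infty.
\end{align}
Also, $\int\chi(\rho)\beta(\rho+y,\rho+y')\,d\rho$ is a first-order Taylor remainder of the smooth function $y\mapsto\int\chi(\rho)\sigma(\rho+y)\,d\rho$. It is thus $O(|y-y'|^2)$, and so $\int\chi r_\eps=O(\eps^2)$.

Divide (\ref{oneside}) by $\tau$. Since $|w-u|\le K\tau$ and $v$ is locally uniformly continuous,
\[
\int G_\eps\,v(\rho+\nabla\psi)\,dx\ge-\frac{r_\eps(\rho)}\tau-C\int_{N_\eps}|G_\eps|\,dx-o(1)\int|G_\eps|\,dx,
\]
uniformly in $\rho$. After integration against $\chi(\rho)\,d\rho$, the right-hand side tends to zero by (\ref{Gbound}). The left-hand side tends to the integral in (\ref{key}), by dominated convergence in $x$. This proves (\ref{key}).

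\medskip\noindent{\bf Step 3.}
Replacing $\psi(x)$ by $-\psi(-x)$ changes the sign of the integral in (\ref{key}). So this integral vanishes. Take $\psi=s\varphi$ and extract the coefficient of $s^3$:
\[
\sum_{i,j,k,l}\partial_k\partial_lM_{ij}(0)\int\partial_k\varphi\,\partial_l\varphi\,\partial_i\partial_j\varphi\,dx=0.
\]
Let $a,b\in\Z^d$ be linearly independent. Choose $\varphi(x)=\sum_{r=1}^3\cos(2\pi\xi_r\cdot x)$ with $(\xi_1,\xi_2,\xi_3)=(a,b,-a-b)$. Only products involving all three frequencies have nonzero integral, and they all have the same coefficient. Writing $M[a,b]=\langle a,Mb\rangle$, we get, at the origin,
\begin{align*}
0&=\partial_{\xi_2}\partial_{\xi_3}M[\xi_1,\xi_1]+\partial_{\xi_3}\partial_{\xi_1}M[\xi_2,\xi_2]+\partial_{\xi_1}\partial_{\xi_2}M[\xi_3,\xi_3]\\
&=-\partial_b^2M[a,a]-\partial_a^2M[b,b]+2\partial_a\partial_bM[a,b].
\end{align*}
This is (\ref{bend}) tested against $\chi$. Homogeneity and continuity extend it to all $a,b\in\R^d$. Finally, nonnegative test functions span $C_c^\infty(\cU)$.
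\end{proof}

If $\sigma$ is smooth, the Leibniz rule turns (\ref{bend}) into
\begin{align}\label{strong}
\partial_a^2\sigma\,\partial_b^2v+\partial_b^2\sigma\,\partial_a^2v-2\,\partial_a\partial_b\sigma\,\partial_a\partial_bv=0.
\end{align}
By mollifying $\sigma$, the same identity holds as an identity of measures when $v\in C^2$ and $\sigma$ is only convex. Summing (\ref{strong}) over pairs of basis vectors gives
\[
(\Delta\sigma\,{\rm Id}-D^2\sigma):D^2v=0.
\]
If $\sigma$ is smooth with positive definite Hessian, this equation is elliptic with smooth coefficients. In that case $v$ is smooth.

\section{Classification of the speeds}\label{sec:class}

\subsection{Tilings}

Let $n\in\{3,4\}$ and $\zeta_j=e^{2\pi{\rm i}j/n}$. For $\zeta$ in the open unit disc, let $\omega_j(\zeta)$ be the harmonic measure of the arc from $\zeta_j$ to $\zeta_{j+1}$. The next lemma describes the complex structure of \cite{KO,BT} in the form that we need.

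\begin{lem}\label{lem:conformal}
The map $\zeta\mapsto\rho=\sum_j\omega_j(\zeta)\rho_j$ is a diffeomorphism of the disc onto $\cU$, and $p_j(\rho)=\omega_j(\zeta)$. Every continuous solution of (\ref{bend}) on $\cU$ is a harmonic function of $\zeta$.
\end{lem}

\begin{proof}
An automorphism of the disc that sends $\zeta$ to $0$ maps the $j$th arc to an arc of length $2\pi\omega_j$. Computing the length of its chord gives
\begin{align}\label{chord}
2\sin\pi\omega_j=\frac{|\zeta_j-\zeta_{j+1}|\,(1-|\zeta|^2)}{|\zeta_j-\zeta|\,|\zeta_{j+1}-\zeta|}.
\end{align}
For $n=4$, this implies (\ref{sines}). Conversely, take points on the circle that cut it into arcs of lengths $2\pi p_j$. For $n=4$, condition (\ref{sines}) says that they have the same cross-ratio as the $\zeta_j$. In both cases, a unique automorphism of the disc sends them to the $\zeta_j$. Thus $\zeta\mapsto\rho$ is a bijection onto $\cU$, with $p_j=\omega_j$. An injective harmonic map of a planar domain has nonzero Jacobian, by Lewy's theorem. So the map is a diffeomorphism.

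Write $\log(\zeta_j-\zeta)=\ell_j+{\rm i}\alpha_j$. The function $\pi\omega_j-(\alpha_{j+1}-\alpha_j)$ is constant. By (\ref{sigma}), (\ref{chord}) and $\sum_jd\omega_j=0$,
\[
d\sigma=-\sum_j(\ell_j+\ell_{j+1})\,d\omega_j=-\frac1\pi\sum_j\ell_j\,d(\alpha_{j+1}-\alpha_{j-1}).
\]
Introduce
\[
f_1=\log\frac{\zeta_1-\zeta}{\zeta_3-\zeta},\qquad f_2=\log\frac{\zeta_2-\zeta}{\zeta_n-\zeta},\qquad s_1={\rm Im}\,f_2,\qquad s_2=-{\rm Im}\,f_1.
\]
Up to additive constants, $s_1=\pi(p_n+p_1)$ and $s_2=\pi(p_1+p_2)$. These are affine coordinates on $\cP$, both for the triangle and for the parallelogram. The formula for $d\sigma$ becomes
\[
-\pi\,d\sigma={\rm Re}\,f_1\,ds_1+{\rm Re}\,f_2\,ds_2.
\]

Let subscripts on $\sigma$ and $v$ denote derivatives in $s$, and let $*$ be the Hodge star in $\zeta$. The Cauchy--Riemann equations give
\[
*ds_1=\pi\,d\sigma_2,\qquad *ds_2=-\pi\,d\sigma_1.
\]
In particular, the smooth convex function $\sigma$ has nondegenerate Hessian. So $v$ is smooth, and
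\[
d*dv=\pi\big(v_{11}\sigma_{22}+v_{22}\sigma_{11}-2v_{12}\sigma_{12}\big)\,ds_1\wedge ds_2.
\]
This vanishes by (\ref{strong}), which holds in any affine coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
By Proposition~\ref{prop:bend} and Lemma~\ref{lem:conformal}, $v$ is harmonic in $\zeta$. It is bounded by $K$. When $\zeta$ tends to a point of the $j$th open arc, $\rho$ tends to $\rho_j$. Every limit point of $\mu_\rho$ then has slope $\rho_j$, and so $\mu_\rho\to\delta_{h^j}$. By continuity of $V_1$,
\[
v(\rho)=\mu_\rho(V_1)\to V_1(h^j)=v_j.
\]
A bounded harmonic function on the disc is the Poisson integral of its boundary values. Hence $v=\sum_jv_j\omega_j=\sum_jv_jp_j$.

By the Feller property, $\delta_{h^j}$ is stationary. So, starting from $h^j$, the increment $h_1-h^j$ is almost surely constant in space. For a cellular automaton, its values at distant sites are independent. They are therefore equal to a deterministic integer, which is $v_j$.

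For lozenges, each $p_j$ is affine in $\rho$. For dominoes, the four numbers $v_1-\iota,v_2,v_3,v_4$ have alternating sum zero. So they are the values of an affine function at the vertices of $\cP$, and this function is $v-\iota p_1$. Since $v_{\rm sh}$ is not affine, its index is nonzero. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Take a rational $\rho\in\cU$ and a smooth periodic $\psi$ with small gradient. Let $u(x)=\rho\cdot x+\psi(x)$, and let $L\to\infty$ with $L\rho\in\Z^2$.

Apply the construction in Step 1 of the proof of Proposition~\ref{prop:macro} to a piecewise affine interpolation of $u$. This time, take $U=0$ and repeat the same patches in every period. The result is a law on $\Omega_{L,\rho}$. Refining the interpolation slowly as $L\to\infty$, we obtain initial conditions within $o(L)$ of $Lu(\cdot/L)$ whose entropy, modulo constants, is at least $-L^2(I(u)+o(1))$.

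Entropy does not decrease along the chain, because the uniform measure is stationary. Let $w$ be a limit point of the rescaled mean profile at time $\lfloor\tau L\rfloor$. By Step 3 of the same proof, the entropy at this time is at most $-L^2(I(w)-o(1))$ along the corresponding subsequence. Thus $I(w)\le I(u)$, and convexity gives
\[
\int\big(D^2\sigma(\nabla u):D^2\psi\big)(w-u)\,dx\ge0.
\]
Divide by $\tau$ and use (\ref{hydro}) to obtain
\[
\int v(\rho+\nabla\psi)\,D^2\sigma(\rho+\nabla\psi):D^2\psi\,dx\ge0.
\]
By continuity, this extends to irrational $\rho$. Integrating against $\chi(\rho)\,d\rho$ gives (\ref{key}). Step 3 of the proof of Proposition~\ref{prop:bend} and Lemma~\ref{lem:conformal} now show that $v$ is harmonic in $\zeta$.

As $v\ge0$, it is the Poisson integral of a positive measure on the circle. When $\zeta$ tends to a point of an open arc, one density tends to $1$, and the other two remain comparable by (\ref{chord}). So $v$ tends to zero there, and the measure is carried by $\zeta_1,\zeta_2,\zeta_3$. Finally, (\ref{chord}) shows that the Poisson kernel $(1-|\zeta|^2)/|\zeta_j-\zeta|^2$ is a constant multiple of $\sin\pi p_{j-1}\sin\pi p_j/\sin\pi p_{j+1}$.
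\end{proof}

\subsection{Local moves in continuous time}

The idea is that a sparse set of pinned sites stops a Lipschitz interface. For $d\ge2$, the cost of doing so is invisible in the free energy.

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
For a finite set $\cB\subset\Z^d$, we define a kernel $P^{\cB}$ as follows. In continuous time, condition the clocks within distance $r$ of $\cB$ not to ring during one unit of time. For a lazy automaton, condition the variables within distance $r$ of $\cB$ to lie in the set given in Example~\ref{eg:local}. In both cases:
\begin{enumerate}
\item[(i)] $P^{\cB}$ leaves $h(x)$ unchanged for $x\in\cB$, and it satisfies the bound in Assumption~\ref{ass} (2) with a constant independent of $\cB$.
\item[(ii)] $P^{\cB}(h,\cdot)\le e^{C|\cB|}P(h,\cdot)$.
\item[(iii)] $P^{\cB}$ and $P$ can be coupled so that their outputs at $\sx$ differ by $o(1)$ in $L^1$ as ${\rm dist}(x,\cB)\to\infty$, uniformly in $h$ and $\cB$.
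\end{enumerate}

Fix $\rho\in\cU$, and choose
\[
L=\lfloor R^{1/4}\rfloor,\qquad T=\lfloor L^{3/2}\rfloor,\qquad\cB=\Lambda_R\cap L\Z^d.
\]
By (ii), the chain rule and the stationarity of $\mu$,
\[
\cH(\kappa P^{\cB}|\mu)\le\cH(\kappa|\mu)+C|\cB|
\]
for every $\kappa$. Together with (i) and (\ref{split}), this gives, for $t\le T$,
\[
\cH\big(\mu_R(P^{\cB})^t\,\big|\,\mu_R\big)\le CT\big(R^dL^{-d}+R^{d-1/2}\big)=o(R^d).
\]
The last equality uses $d\ge2$. By convexity of relative entropy, the same bound holds for
\[
\kappa_R=\frac1T\sum_{t<T}\mu_R(P^{\cB})^t.
\]
By Lemma~\ref{lem:muR} (2), any limit point $\nu$ of $\av_{\Lambda_R}\kappa_R$ is an equilibrium measure of slope $\rho$.

The measures $\kappa_RP^{\cB}$ and $\kappa_R$ differ by at most $2/T$ in total variation. The fraction of sites of $\Lambda_R$ within any fixed distance of $\cB$ tends to zero. So (iii) and the Feller property show that $\nu P=\nu$. They also show that
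\[
\nu(V_1)=\lim\frac1{T|\Lambda_R|}\sum_{x\in\Lambda_R}\E[h_T(x)-h_0(x)],
\]
where the expectation refers to the pinned chain started from $\mu_R$. Every site of $\Lambda_R$ is within $CL$ of a pinned site, and so $|h_T(x)-h_0(x)|\le CL$. Since $L/T\to0$, we get $\nu(V_1)=0$. Hence $\nu(V_t)=0$ for all $t$, and Proposition~\ref{prop:speed} gives $v(\rho)=0$.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:main} (3)]
By the remark at the end of Section~\ref{sec:eq}, we may assume that $v\in C^2$. Put $N=D^2v$. Write $D^2\sigma=A\lambda$, where $\lambda=\Delta\sigma$ and $A\ge0$ has trace one. By strict convexity, $\lambda$ charges every open subset of $\cU$. At $\lambda$-almost every point, (\ref{strong}) says that
\begin{align}\label{algebra}
A[a,a]N[b,b]+A[b,b]N[a,a]=2A[a,b]N[a,b]\qquad\mbox{for all }a,b\in\R^d.
\end{align}

We draw two consequences at such a point. First, suppose that $N\ne0$ and $a\in\ker N$. Choosing $b$ with $N[b,b]\ne0$ gives $A[a,a]=0$. Thus $\ker N\subset\ker A$.

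Second, $N$ is not definite on any two-dimensional subspace. Otherwise, choose an $N$-orthogonal basis $a,b$ of this subspace. Then (\ref{algebra}) forces $A[a,a]=0$, and so $Aa=0$. Applying (\ref{algebra}) to this $a$ and an arbitrary second vector gives $A=0$, which is impossible.

Hence $N$ has at most one positive and one negative eigenvalue, $\lambda$-almost everywhere. By continuity, its rank is at most two everywhere on $\cU$.

Suppose that $N$ does not vanish identically. Near a point of maximal rank, its rank is constant, positive and less than $d$. Apply the constant rank theorem to the $C^1$ map $\nabla v$. It gives a $C^1$ diffeomorphism $\Psi$ from a cube onto a neighborhood of this point, such that $\nabla v\circ\Psi$ does not depend on the last coordinate. So the continuous vector field $\xi=(\partial_d\Psi)\circ\Psi^{-1}$ takes values in $\ker N$.

By the first consequence, the vector-valued measure $D^2\sigma\,\xi$ is zero. The chain rule for functions of bounded variation gives $\partial_d(\nabla\sigma\circ\Psi)=0$. Then $\nabla\sigma$ takes the same value at two distinct points of differentiability in $\cU$. This contradicts strict convexity. Therefore $D^2v=0$ on $\cU$.
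\end{proof}

\section{List of frequent notations}\label{sec:LON}

\noindent $\av_A\kappa$: the average of the translates of $\kappa$ over $A$.\\
$\cF$, $F_A$: the specific free energy and the free energy in a finite set.\\
$\cH$: relative entropy.\\
$h^j$, $p_j$: the frozen tilings and the tile densities in Example~\ref{eg:tilings}.\\
$I(w)$: the integral of $\sigma(\nabla w)$ over a period.\\
$P$, $V_t$: the transition kernel and the mean growth at the origin in time $t$.\\
$\cP$, $\cU$: the set of slopes, and an open convex subset on which $\sigma$ is strictly convex.\\
$v$: the speed defined in Proposition~\ref{prop:speed}.\\
$\iota$: the index in Theorem~\ref{thm:main}.\\
$\mu$, $\mu_R$, $\mu_\rho$: the given Gibbs state, its penalization, and a stationary equilibrium measure of slope $\rho$.\\
$\sigma$: the surface tension.

\end{document}
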